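\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tabularx}
\usepackage[hidelinks]{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\pow}{\operatorname{pow}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cV}{\mathcal V}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}

\title{Fejes T\'oth's Conjecture on Paths\\ in the Doubly Covered Region Is True}
\author{Claude}
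\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When closed unit disks cover the plane, the points that lie in at least two disks form the doubly covered region. G.~Fejes T\'oth conjectured that any two points of this region at distance $d$ can be joined inside it by a path of length at most $\sqrt2\,d+O(1)$. The conjecture was known for lattice coverings, and the best general bound was $2.78\,d+O(1)$. We prove the conjecture. The proof also applies to disks of different radii, provided that the radii are at most $1$ and no disk contains another. The coefficient $\sqrt2$ is optimal. Our argument resembles the \emph{progress accounting} that Mo, Cheng and Ding introduced for Delaunay triangulations, but here savings pass between neighboring chains of disks as well as along one chain. This gives the coefficient $\sqrt2$ with a logarithmic error. Two further lemmas make the error bounded. The \emph{rigidity lemma} shows that a nearly extremal covering looks locally like a rectangular lattice covering, and the \emph{drift lemma} shows that the spacings of this lattice stay almost constant over long distances. No computer assistance is needed.
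\end{abstract}

\section{Introduction}\label{sec:intro}

Coverings of the plane by disks are among the classical objects of discrete geometry~\cite{ffk}. Consider a covering of $\R^2$ by closed disks that is \emph{locally finite}, so that every bounded set meets only finitely many of them. Its \textbf{\emph{doubly covered region}} $X$ is the set of points that lie in at least two of the disks. For $u,v\in X$, let $d_X(u,v)$ be the infimum of the lengths of the paths from $u$ to $v$ inside $X$. If the disks are the ranges of transmitters, these are the routes that remain in range after any one transmitter fails.

G.~Fejes T\'oth asked how large $d_X(u,v)$ can be for a covering by unit disks. He conjectured that
\begin{equation}\label{eq:conjecture}
d_X(u,v)\le\sqrt2\,d+O(1),\qquad\text{where }d=\norm{u-v};
\end{equation}
see~\cite{bb,rp}. The covering by the circumdisks of a square grid shows that $\sqrt2$ cannot be lowered. Baggett and Bezdek~\cite{bb} confirmed the conjecture when the centers form a lattice. For arbitrary coverings by unit disks, Rold\'an-Pensado~\cite{rp} obtained the coefficient $\pi/3+\sqrt3\approx2.78$, and we know of no later improvement. Table~\ref{tab:bounds} lists these results.

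\begin{table}[ht]
\centering
\begin{tabular}{@{}lllll@{}}
\toprule
& Year & Bound & Coverings & Reference\\
\midrule
Lower bound & & $\sqrt2\,d$ & square lattice & see~\cite{bb,rp}\\
\midrule
Upper bounds & 2003 & $\sqrt2\,d+O(1)$ & unit disks, lattice & Baggett and Bezdek~\cite{bb}\\
& 2013 & $2.78\,d+O(1)$ & unit disks & Rold\'an-Pensado~\cite{rp}\\
& 2026 & $\sqrt2\,d+O(1)$ & all admissible & Theorem~\ref{thm:main}\\
\bottomrule
\end{tabular}
\caption{Bounds on $d_X(u,v)$ for two doubly covered points at distance $d$.}
\label{tab:bounds}
\end{table}

We call a covering \textbf{\emph{admissible}} if it is locally finite, all radii lie in $(0,1]$, and no disk is contained in another. Every locally finite covering by distinct unit disks is admissible. We prove the conjecture for this larger class:

\begin{maintheorem}\label{thm:main}
There is an absolute constant $C$ such that the doubly covered region $X$ of every admissible covering of the plane satisfies
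\[
d_X(u,v)\le\sqrt2\,\norm{u-v}+C\qquad\text{for all }u,v\in X.
\]
\end{maintheorem}

The theorem needs no lower bound on the radii and no upper bound on the density. The condition on containment cannot be dropped, because a small disk inside a large one can be an isolated component of $X$. The constant $C$ that the proof produces is very large, and we do not compute it.

\paragraph{Consequences of the Bound.}
Theorem~\ref{thm:main} determines the worst ratio $d_X(u,v)/\norm{u-v}$ at long range, and it shows that disks of different sizes cannot force a worse ratio than equal disks. It also extends to coverings of $\R^n$ by balls, with an additive constant that does not depend on $n$ (Corollary~\ref{cor:balls}).

\paragraph{Obstacles to a Direct Proof.}
Every bounding circle lies in $X$, and so does the common chord of two crossing circles. It is therefore natural to follow a chain of disks along $[u,v]$. Paths along the arcs and chords of such chains were analyzed by Xia~\cite{xia} and by Mo, Cheng and Ding~\cite{mcd}. However, a straight row of nearly tangent disks already forces the ratio $\pi/2>\sqrt2$ on these paths, so the rest of the covering has to be used.

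A second difficulty is the additive term. The bound is attained by the square covering, so there is no margin that could absorb a small loss per unit length. Suppose that we average over routes in a corridor of width $w(x)$ around $[u,v]$, where $x$ is the position along the segment. We lose about $w^{-2}$ per unit length because the average is imperfect, and about $(w')^2$ because the routes are tilted. Since $w^{-2}+(w')^2\ge2\abs{(\log w)'}$, no corridor that is narrow at $u$ and $v$ keeps the total loss bounded. To get $O(1)$, we must use the structure of nearly extremal coverings.

\subsection{Overview of Our Method}

The proof has three ingredients:
\begin{enumerate}
\item \emph{Progress accounting} for a family of chains, which reduces the global estimate to one identity at each gate.
\item The \emph{rigidity lemma}, which describes the covering wherever the accounting has almost no slack.
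\item The \emph{drift lemma}, which compares these local descriptions with each other.
\end{enumerate}

\paragraph{Progress Accounting.}
We take the name from a similar argument of Mo, Cheng and Ding~\cite{mcd}. There, a segment crosses a sequence of Delaunay edges, called \emph{gates}, and at each gate the circumdisk slides through the pencil of circles that share the ends of the gate. They compare the cost of each step with a fixed multiple of its progress, and they carry the balance forward in a potential. The global bound then becomes a local inequality in a bounded number of parameters.

We work with the Delaunay subdivision of the centers, with weights if the radii differ. During a pencil slide, the circumcenter runs along a Voronoi edge, which lies in $X$. The cost of the step is the length of this edge. Choose coordinates $(s,t)$ in which $v-u$ points along $(1,1)$. For a gate with unit normal $(\nu_1,\nu_2)$, let $\tau$ be the rate at which the potential changes during the slide. We show that
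\[
\tau\,(\nu_1+\nu_2)=-\nu_1\nu_2-\tfrac12\kappa,\qquad\kappa\ge0 .
\]
The \emph{defect} $\kappa$ is a saving. The \emph{exchange term} $\nu_1\nu_2$ can have either sign, and it need not cancel along one chain. But its sum over all gates is the mixed second derivative of a bounded function $h$. Thus $h$ acts as a second potential, which moves savings between neighboring chains. Averaging over the chains gives $\sqrt2\,d+O(\log d)$.

\paragraph{Rigidity Lemma.}
Where the defect is very small, the Voronoi edges nearly form a rectangular grid, and no path in $X$ can cut a corner of this grid in the direction $(1,1)$. This forces the disks of diagonally adjacent cells to be nearly tangent, and tangency forces the grid to be evenly spaced.

\paragraph{Drift Lemma.}
If the spacing of an evenly spaced grid changes, then its lines fan out, and this creates defect. Hence the local mean of $h$ is almost a function of $s$ plus a function of $t$. Such a sum has no mixed derivative. We gain a small power of $w$ in the exchange term, which is enough to make the total loss converge. Table~\ref{tab:map} shows where each step is carried out.

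\begin{table}[ht]
\centering\small
\begin{tabularx}{\textwidth}{@{}lXl@{}}
\toprule
Step & Purpose & Key statement\\
\midrule
Gates & Express sums over gates through a bounded function $h$. & Lemma~\ref{lem:measure}\\
Accounting & Bound the excess length by the exchange term minus the defect. & Proposition~\ref{prop:accounting}\\
Rigidity & Determine $h$ where the defect is small. & Lemma~\ref{lem:rigidity}\\
Drift & Improve the trivial bound on the exchange term. & Proposition~\ref{prop:exchange}\\
\bottomrule
\end{tabularx}
\caption{The steps of the proof. Section~\ref{sec:proof} combines them.}
\label{tab:map}
\end{table}

\subsection{Related Work}

\paragraph{Paths in Packings and Coverings.}
The conjecture is dual to questions of L.~Fejes T\'oth on paths that avoid the members of a packing. He determined the least permeability of a layer of congruent circles~\cite{ftl}. Pach~\cite{pach} and G.~Fejes T\'oth~\cite{ftg} bounded the lengths of paths that evade convex obstacles, and~\cite{ffk} surveys the subject. Averaging over parallel lines is a standard tool for such problems. For coverings, the closest earlier results are~\cite{bb,rp}.

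\paragraph{Delaunay Triangulations.}
Dobkin, Friedman and Supowit~\cite{dfs} built paths in a Delaunay triangulation from the Voronoi cells that a segment meets. Our tracks in Section~\ref{sec:rigidity} are the dual construction. Baccelli, Tchoumatchenko and Zuyev~\cite{btz} computed the mean length of such Delaunay paths for Poisson points. Xia~\cite{xia} used disk chains to bound the worst-case stretch factor by $1.998$, and Mo, Cheng and Ding~\cite{mcd} lowered the bound to $1.5949$. Their exactness theorem uses the optimal remaining excess as a potential. Our potential $W$ is the analogous excess accumulated from the start. We use their terminology but none of their numerical results.

\paragraph{Reciprocal Diagrams.}
The duality between power diagrams and lifted convex polyhedra is classical~\cite{aur}. The formula for the second derivatives of $h$ is a form of Maxwell's correspondence between lifts and stresses~\cite{maxwell}. In discrete potential theory, it appears as the fact that linear functions are harmonic for the weights of an orthogonal dual pair; see Duffin~\cite{duffin}.

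\section{Power Diagrams and Gates}\label{sec:gates}

This section sets up the graph along which we account, and it introduces the function $h$. Fix an admissible covering by disks $D_i$ with centers $c_i$ and radii $r_i$. We use orthonormal coordinates $(s,t)$ and call the $s$-direction horizontal. We write $B(z,r)$ for the closed disk with center $z$ and radius $r$, and
\[
Q(z,L)=z+[-L,L]^2,\qquad Q_L=Q(0,L),\qquad\one=(1,1).
\]
All constants in $O(\cdot)$ are absolute unless a subscript shows a dependence. Integrals without a stated measure are taken with respect to area.

\subsection{A Coarse Bound}

We first show that $d_X$ is at most linear in the Euclidean distance. This bound will pay for the two ends of a route.

\begin{lemma}[Coarse bound]\label{lem:coarse}
For all $z,z'\in X$, we have $d_X(z,z')\le6\norm{z-z'}+36$.
\end{lemma}

\begin{proof}
A point of $\partial D_i$ is a limit of points outside $D_i$. By local finiteness, infinitely many of them lie in one other disk, which is closed. Hence $\partial D_i\subset X$.

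Next, let $z\in X\cap D_i$. Then $z$ lies in another disk $D_j$, and $D_j\not\subset D_i$. Moving straight from $z$ toward a point of $D_j\setminus D_i$, we reach $\partial D_i$ inside $D_i\cap D_j$. So $z$ is joined in $X$ to every point of $\partial D_i$ by a path of length at most $2+\pi$.

Now assume $z\ne z'$. The disks meet the line through $z$ and $z'$ in closed chords. Choose a minimal family of chords $I_1,\dots,I_n$ that covers $[z,z']$, ordered from $z$ to $z'$. Then $z\in I_1$, $z'\in I_n$, consecutive chords meet, and no point lies in three chords. Hence $\sum_k\abs{I_k}\le2(\norm{z-z'}+4)$. Go from the first end of $I_k$ to its second end along the shorter arc of its circle, and then go back along $I_k\cap I_{k+1}\subset X$ to the first end of $I_{k+1}$. This takes length at most $(\frac\pi2+1)\abs{I_k}$. With the connections to $z$ and $z'$, the total is at most $(\pi+2)(\norm{z-z'}+6)$.
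\end{proof}

\subsection{Faces, Gates and the Height Function}

The \emph{power} of a point $z$ with respect to $D_i$ is $\pow_{D_i}(z)=\norm{z-c_i}^2-r_i^2$. Let
\[
p(z)=\min_i\pow_{D_i}(z).
\]
A disk is \emph{active} at $z$ if it attains this minimum. Since the disks cover the plane, every disk that is active at $z$ contains $z$. It follows that $-1\le p\le0$ and that $p$ is $2$-Lipschitz.

The points with at least two active disks form the graph $\cV$ of the \emph{power diagram}. It is a locally finite plane graph whose edges are segments, and its vertices are the points whose active centers are not collinear. For unit disks, it is the Voronoi diagram of the centers. If $D_i$ is active at $z$, then $r_i-\norm{z-c_i}=-p(z)/(r_i+\norm{z-c_i})\ge-p(z)/2$. Therefore
\begin{equation}\label{eq:clearance}
B\bigl(z,-p(z)/2\bigr)\subset X\qquad\text{for every }z\in\cV .
\end{equation}
In particular, $\cV\subset X$.

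\begin{definition}[Faces and height function]
The \textbf{\emph{face}} $F_o$ of a vertex $o$ of $\cV$ is the convex hull of the centers of the disks that are active at $o$. Thus $F_o\subset B(o,1)$. The \textbf{\emph{height function}} is
\[
h(q)=\tfrac12\max_{z\in\R^2}\bigl(p(z)-\norm{q-z}^2\bigr).
\]
\end{definition}

We use the standard duality between a power diagram and its weighted Delaunay subdivision~\cite{aur}, in the following form. \emph{The faces form a locally finite edge-to-edge tiling of the plane by convex polygons. Two faces $F_o$ and $F_{o'}$ share an edge exactly when $[o,o']$ is an edge of $\cV$. In that case, $o'-o$ is perpendicular to the shared edge and points from $F_o$ into $F_{o'}$.} No general position is needed, since we do not triangulate the faces. The statement is local, so it holds for locally finite coverings just as for finite families.

The function $\Psi(z)=\frac12(\norm z^2-p(z))$ is a maximum of affine functions with gradients $c_i$, and its subdifferential at $o$ is $F_o$. So for $q\in F_o$, the concave function $z\mapsto\langle q,z\rangle-\Psi(z)$ is largest at $o$. This function equals $\frac12(\norm q^2+p(z)-\norm{q-z}^2)$. Hence
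\begin{equation}\label{eq:height}
2h(q)\ge p(z)-\norm{q-z}^2\quad\text{for all }q,z,\qquad\text{with equality if }z=o\text{ and }q\in F_o .
\end{equation}
Consequently, $-\frac12\le h\le0$, we have $\nabla h(q)=o-q$ inside $F_o$, and $h$ is $1$-Lipschitz.

\begin{definition}[Gates and the gate measure]
A \textbf{\emph{gate}} is the common edge $G$ of two faces $F_o$ and $F_{o'}$. After choosing which face comes first, we set
\[
\ell=\norm{o'-o},\qquad\nu=(\nu_1,\nu_2)=(o'-o)/\ell .
\]
The \textbf{\emph{gate measure}} $\mu$ is the sum, over all gates $G$, of $\ell$ times the length measure on $G$.
\end{definition}

We regard quantities attached to gates, such as $\nu_1\nu_2$, as functions defined $\mu$-almost everywhere. None of our integrands will depend on which face comes first. If a function $\Phi$ takes a constant value $\Phi_o$ inside each face $F_o$, then the divergence theorem on the faces gives
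\begin{equation}\label{eq:jump}
-\int\Phi\,\nabla\varphi=\int\varphi\,\frac{\Phi_{o'}-\Phi_o}{\ell}\,\nu\,d\mu
\end{equation}
for every smooth $\varphi$ with compact support.

\begin{lemma}[The gate measure and the height function]\label{lem:measure}
\leavevmode
\begin{enumerate}
\item[(1)] For every smooth $\varphi$ with compact support, $\int\varphi\,\nu_1\nu_2\,d\mu=\int h\,\partial_s\partial_t\varphi$.
\item[(2)] Every unit square has $\mu$-measure $O(1)$.
\item[(3)] For a compact interval $I$ and $t\le t'$, the total variation of $s\mapsto h(s,t')-h(s,t)$ on $I$ is at most $\int_{I\times[t,t']}\abs{\nu_1\nu_2}\,d\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply~\eqref{eq:jump} to $\Phi=\partial_sh+s$, whose value in $F_o$ is the first coordinate of $o$. The second component of the resulting identity is~(1). The first component reads $\int\varphi\,\nu_1^2\,d\mu=\int(\varphi+h\,\partial_s^2\varphi)$. Adding the same formula for $t$, we get
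\[
\int\varphi\,d\mu=\int\bigl(2\varphi+h\,\partial_s^2\varphi+h\,\partial_t^2\varphi\bigr).
\]
Since $h$ is bounded, a fixed bump function gives~(2).

For~(3), mollify $h$, use~(1), and pass to the limit. This shows that
\[
\abs{h(s',t')-h(s',t)-h(s,t')+h(s,t)}\le\int_{[s,s']\times[t,t']}\abs{\nu_1\nu_2}\,d\mu\qquad(s\le s').
\]
The measure $\abs{\nu_1\nu_2}\mu$ gives no mass to any horizontal or vertical line, so we may add these bounds over a partition of $I$.
\end{proof}

\section{Progress Accounting}\label{sec:accounting}

We now compare distance in $X$ with $\sqrt2$ times progress, first at one gate and then on average. Fix $u,v\in X$, and let $d=\norm{u-v}$. By Lemma~\ref{lem:coarse}, we may assume $d\ge2$. Choose the coordinates so that $u=0$ and $v=(d/\sqrt2)\one$. We also use the rotated coordinates
\[
x=(s+t)/\sqrt2,\qquad y=(t-s)/\sqrt2,
\]
in which $v=(d,0)$. Thus $x$ measures progress.

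\subsection{The Local Identity}

\begin{definition}[Potential and defect]
The \textbf{\emph{potential}} of a point $z\in X$ is
\[
W(z)=d_X(u,z)-\sqrt2\,x(z)=d_X(u,z)-\langle z,\one\rangle .
\]
For the gate between $F_o$ and $F_{o'}$, let
\[
\tau=\frac{W(o')-W(o)}{\ell},\qquad\kappa=\tau^2+1-(\tau+\nu_1+\nu_2)^2 .
\]
We call $\kappa$ the \textbf{\emph{defect}} of the gate. The defect of a Borel set $A\subset\R^2$ is $E(A)=\int_A\kappa\,d\mu$.
\end{definition}

We have $W(u)=0$, and Theorem~\ref{thm:main} says that $W(v)\le C$.

\begin{lemma}[Local identity]\label{lem:local}
At every gate, $\kappa\ge\tau^2$ and
\begin{equation}\label{eq:local}
\tau\,(\nu_1+\nu_2)=-\nu_1\nu_2-\tfrac12\kappa .
\end{equation}
Moreover, every bounded Borel set $A$ satisfies
\begin{equation}\label{eq:cs}
\int_A\bigl(\abs\tau+\abs{\nu_1\nu_2}\bigr)\,d\mu\le4\sqrt{\mu(A)\,E(A)} .
\end{equation}
\end{lemma}

\begin{proof}
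The number $\tau+\nu_1+\nu_2$ equals $(d_X(u,o')-d_X(u,o))/\ell$. It lies in $[-1,1]$, because $[o,o']\subset X$. So $\kappa\ge\tau^2$, $\abs\tau\le1+\sqrt2$ and $\kappa\le7$. Expanding the square in the definition of $\kappa$ and using $\nu_1^2+\nu_2^2=1$ gives~\eqref{eq:local}. It follows that $\abs{\nu_1\nu_2}\le\sqrt{2\kappa}+\kappa/2\le3\sqrt\kappa$. Hence $\abs\tau+\abs{\nu_1\nu_2}\le4\sqrt\kappa$, and the Cauchy--Schwarz inequality gives~\eqref{eq:cs}.
\end{proof}

\subsection{Averaging over a Family of Chains}\label{subsec:averaging}

We add the changes of $W$ along the faces crossed by a curve $y=r\,w(x)$, and we average over $r\in\R$ with the probability density $k(r)=\frac2\pi(1+r^2)^{-2}$. The width $w$ depends on two parameters, $\beta\in[\frac13,\frac12]$ and $R\ge200$. Let
\[
\zeta(x)=\frac1{\sqrt{R^2+x^2}}+\frac1{\sqrt{R^2+(d-x)^2}},\qquad w=\zeta^{-\beta},\qquad
\rho=\frac1w\,k\Bigl(\frac yw\Bigr),\qquad m=\frac{y\,w'}w .
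\]
We regard all four as functions on the plane. Here $\rho$ is the density of the curves and $m$ is their slope. Direct computation gives
\begin{equation}\label{eq:flow}
\int_\R\rho\,dy=1,\qquad\partial_x\rho+\partial_y(m\rho)=0 .
\end{equation}

\begin{lemma}[The weights vary slowly]\label{lem:weights}
\leavevmode
\begin{enumerate}
\item[(1)] We have $w\ge(R/2)^\beta\ge1$ and $\abs{w'}\le\frac12\zeta^{1-\beta}\le\frac1{20}$.
\item[(2)] On $Q(q,4w(q))$, each of $w$, $\zeta$, $1+(y/w)^2$ and $\rho$ lies within an absolute factor of its value at $q$.
\item[(3)] For $j\le3$, the partial derivatives of order $j$ of $w$ and of $\rho$ are $O(w^{1-j})$ and $O(\rho\,w^{-j})$, respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
Part~(1) follows from $\zeta\le2/R$ and $\abs{\zeta'}\le\zeta^2$. A point of $Q(q,4w(q))$ is within $6w(q)$ of $q$, so $0.7\le w/w(q)\le1.3$ there, and~(2) follows. For~(3), we have $\zeta^{(j)}=O(\zeta^{j+1})$, and hence $w^{(j)}=O(w\zeta^j)=O(w^{1-j})$. So the derivatives of order $j$ of $r=y/w$ are $O((1+\abs r)w^{-j})$. Since $k^{(i)}(r)=O(k(r)(1+\abs r)^{-i})$, the chain rule gives the bound for $\rho$.
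\end{proof}

Finally, let $\chi(x)$ be a smooth cutoff that vanishes outside $[0,d]$, increases on $[0,1]$, equals $1$ on $[1,d-1]$, and decreases on $[d-1,d]$. We choose it so that $\chi'$ and $\chi''$ are $O(1)$.

\begin{proposition}[Accounting inequality]\label{prop:accounting}
We have
\[
W(v)\le\Bigl|\int\chi\rho\,\nu_1\nu_2\,d\mu\Bigr|-\frac14\int\chi\rho\,\kappa\,d\mu+O\Bigl(\int_{-2}^{d+2}\zeta^{2-2\beta}\,dx\Bigr)+O_R(1).
\]
\end{proposition}

We call the first term on the right the \textbf{\emph{exchange term}}.

\begin{proof}
Let $\Phi$ take the value $W(o)$ inside $F_o$. By Lemma~\ref{lem:coarse},
\begin{equation}\label{eq:Phi}
\Phi(q)=W(z)+O(1+\norm{q-z})\qquad\text{for every }z\in X .
\end{equation}
Let $\nu_x$ and $\nu_y$ be the components of $\nu$ in the rotated coordinates. We add the $x$-component of~\eqref{eq:jump} for $\varphi=\chi\rho$ and the $y$-component for $\varphi=\chi m\rho$. By~\eqref{eq:flow}, the result is
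\begin{equation}\label{eq:telescoped}
-\int\Phi\,\chi'\rho=\int\chi\rho\,\tau\,(\nu_x+m\nu_y)\,d\mu .
\end{equation}
These two test functions do not have compact support. However, they decay like $\abs y^{-3}$ or faster, the derivatives that occur decay like $\abs y^{-4}$, the function $\Phi$ grows at most linearly, and $\tau$ is bounded. So~\eqref{eq:telescoped} follows by cutting off at large $\abs y$ and passing to the limit.

On the strip $0\le x\le1$, the function $\chi'\rho$ is a probability density under which the mean distance to $u$ is $O_R(1)$. The same holds for $-\chi'\rho$ on the strip $d-1\le x\le d$, with $v$ in place of $u$. By~\eqref{eq:Phi}, the left side of~\eqref{eq:telescoped} is $W(v)+O_R(1)$.

On the right side, $\nu_x=(\nu_1+\nu_2)/\sqrt2$ and $\abs{\tau m\nu_y}\le\frac1{10}\kappa+\frac52m^2$. So~\eqref{eq:local} gives
\[
\tau\,(\nu_x+m\nu_y)\le-\frac{\nu_1\nu_2}{\sqrt2}-\frac\kappa4+3m^2 .
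\]
It remains to bound $\int\chi\rho\,m^2\,d\mu$. By Lemma~\ref{lem:weights}, we have $\rho m^2\le\zeta^{2-2\beta}\rho\,(1+(y/w)^2)$, and this majorant changes by at most an absolute factor on a unit square. By Lemma~\ref{lem:measure}(2), its $\mu$-integral over $0\le x\le d$ is at most a constant times its area integral over $-2\le x\le d+2$. Since $\int k(r)(1+r^2)\,dr=2$, the proposition follows.
\end{proof}

The optimal coefficient already follows from the boundedness of $h$.

\begin{corollary}[Logarithmic error]\label{cor:log}
We have $d_X(u,v)\le\sqrt2\,d+O(\log(d+2))$.
\end{corollary}

\begin{proof}
Take $\beta=\frac12$ and $R=200$, so that $w^{-2}=\zeta^{2-2\beta}=\zeta$. By Lemmas~\ref{lem:measure}(1) and~\ref{lem:weights}(3), the exchange term is $\abs{\int h\,\partial_s\partial_t(\chi\rho)}=O(1+\int_0^dw^{-2}\,dx)$. Finally, $\int_{-2}^{d+2}\zeta\,dx=O(\log(d+2))$.
\end{proof}

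To remove the logarithm, we need $\beta<\frac12$, and then we need a better bound on the exchange term. The next two sections obtain it from the defect, which Corollary~\ref{cor:log} discarded.

\section{The Rigidity Lemma}\label{sec:rigidity}

This section determines $h$ on a large square whose surroundings have small defect. By a \emph{progression} with \emph{step} $a$, we mean a set $\sigma+a\Z$ with $\sigma\in\R$ and $0<a\le3$.

\begin{lemma}[Rigidity lemma]\label{lem:rigidity}
There is an absolute constant $\delta_0>0$ with the following property. If $0<\delta\le\delta_0$ and $E(Q(q,\delta^{-11}))\le\delta^{400}$, then there are progressions $\Lambda_1$ and $\Lambda_2$ such that
\[
\bigl|2h(s,t)+\dist(s,\Lambda_1)^2+\dist(t,\Lambda_2)^2\bigr|\le\delta\qquad\text{for all }(s,t)\in Q(q,1/\delta).
\]
\end{lemma}

In words, $h$ is close to the height function of the covering by the circumdisks of a rectangular lattice.

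\paragraph{Proof Synopsis.}
Most horizontal and vertical lines produce almost straight paths in $\cV$ on which $W$ is almost constant. These paths form a grid that admits no diagonal shortcut (Lemma~\ref{lem:shortcut}). We use this fact three times: to compute $h$ from the grid (Lemma~\ref{lem:grid}), to keep the grid lines apart (Lemma~\ref{lem:separation}), and to show that they are evenly spaced.

\medskip
Only differences of $W$ matter here, so we move the origin to $q$. Throughout the section, $\delta$ is sufficiently small, the hypothesis of Lemma~\ref{lem:rigidity} holds, and
\[
L=\delta^{-10},\qquad\lambda=\delta^{30},\qquad\eps=\delta^{70}.
\]
By~\eqref{eq:cs} and Lemma~\ref{lem:measure}(2),
\begin{equation}\label{eq:small}
\int_{Q_{2L}}\bigl(\abs\tau+\abs{\nu_1\nu_2}\bigr)\,d\mu=O(L\delta^{200})\le\eps^2 .
\end{equation}
The setting is symmetric under the exchange of $s$ and $t$.

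\subsection{Tracks and Shortcuts}

Let $\abs t<2L$, and suppose that the horizontal line at height $t$ contains no center. This excludes countably many values of $t$. The segment $(-2L,2L)\times\{t\}$ passes through faces $F_{o_1},\dots,F_{o_n}$ in this order, and it crosses a gate between any two consecutive ones. We call the path $o_1o_2\cdots o_n$ in $\cV$ the \textbf{\emph{horizontal track}} of $t$. Each of its steps has $\nu_1>0$, so its first coordinate increases, from at most $-2L+1$ to at least $2L-1$. We call $t$ and its track \emph{good} if
\begin{equation}\label{eq:good}
\sum\ell\,\bigl(\abs\tau+\abs{\nu_2}\bigr)\le\eps,
\end{equation}
where the sum runs over the gates crossed.

A piece of a gate of length $l$ is crossed by a set of heights of measure $l\abs{\nu_1}$. So the integral over $t$ of the sum in~\eqref{eq:good} is at most the integral in~\eqref{eq:small}. Hence the values $t\in(-2L,2L)$ that are not good have measure at most $\eps$.

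For good $t$, let $T(t)$ be the second coordinate of $o_1$. Then $\abs{T(t)-t}\le1$, and the second coordinate stays within $\eps$ of $T(t)$ along the whole track. We define vertical tracks, good values of $s$, and $S(s)$ in the same way. Let $\cS$ and $\cT$ be the finite sets of all values $S(s)$ and $T(t)$. The \textbf{\emph{grid lines}} are the lines $\{S\}\times\R$ with $S\in\cS$ and $\R\times\{T\}$ with $T\in\cT$. We record two properties.
\begin{enumerate}
\item[(T1)] Every point of $Q_{2L-1}$ on a grid line is within $\eps$ of a good track.
\item[(T2)] If $s$ and $t$ are good and $(s,t)\in F_o$, then $o$ lies on both tracks, and $o$ is within $2\eps$ of $(S(s),T(t))$.
\end{enumerate}
For (T2), note that $(s,t)$ is either interior to $F_o$ or a point at which both segments cross a gate of $F_o$.

\begin{lemma}[No diagonal shortcuts]\label{lem:shortcut}
There is an absolute constant $C_0\ge1$ such that the following holds. Let $r\ge C_0\eps$, and let $z$ and $z+r\one$ be points of $Q_{2L-1}$ that lie on grid lines. Then the closed $\eps$-neighborhood of the segment $[z,z+r\one]$ is not contained in $X$.
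\end{lemma}

\begin{proof}
By~\eqref{eq:good}, $W$ varies by at most $\eps$ over the vertices of a good horizontal track. Along an edge from $o$ to $o'$, the function $d_X(u,\cdot)$ is $1$-Lipschitz. So $W$ increases along this edge at a rate of at most $1-\nu_1-\nu_2\le2\abs{\nu_2}$, and its values on the edge lie between $W(o')-2\ell\abs{\nu_2}$ and $W(o)+2\ell\abs{\nu_2}$. Thus $W$ varies by $O(\eps)$ on the whole track. The same holds for good vertical tracks. By (T2), each good horizontal track meets each good vertical track, so $W$ varies by $O(\eps)$ on the union of all good tracks.

By (T1), this union contains points $z_1$ and $z_2$ within $\eps$ of $z$ and of $z+r\one$. If the neighborhood lies in $X$, then $[z_1,z_2]\subset X$, and
\[
2r-O(\eps)\le d_X(u,z_2)-d_X(u,z_1)\le\norm{z_2-z_1}\le\sqrt2\,r+2\eps .
\]
This is impossible when $C_0$ is large enough.
\end{proof}

\subsection{The Grid}

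A \emph{gap} of $\cS$ or $\cT$ is the closed interval between two consecutive elements. Every number in $[-L-20,L+20]$ is within $\eps$ of a good value, and hence within $1+\eps$ of each of $\cS$ and $\cT$. So every gap that meets $J=[-L-10,L+10]$ has length at most $2+2\eps$.

\begin{lemma}[The grid determines $h$]\label{lem:grid}
We have
\begin{align}
p(z)&=O(\eps)&&\text{for }z\in(\cS\times\cT)\cap Q_{L+20},\label{eq:tight}\\
2h(s,t)&=-\dist(s,\cS)^2-\dist(t,\cT)^2+O(\eps)&&\text{for }(s,t)\in Q_{L+15}.\label{eq:hgrid}
\end{align}
\end{lemma}

\begin{proof}
Let $z\in(\cS\times\cT)\cap Q_{L+20}$. By (T2), there is a vertex $o$ of $\cV$ within $2\eps$ of $z$. The points $z-(C_0\eps,0)$ and $z+(0,C_0\eps)$ lie on grid lines and differ by $C_0\eps\one$. The $\eps$-neighborhood of the segment between them lies in $B(o,(C_0+3)\eps)$. By Lemma~\ref{lem:shortcut} and~\eqref{eq:clearance}, we get $-p(o)/2<(C_0+3)\eps$. Since $p$ is nonpositive and $2$-Lipschitz, \eqref{eq:tight} follows.

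Next, let $z=(s,t)\in Q_{L+16}$, where $s$ and $t$ are good. For $o$ as in (T2), the equality case of~\eqref{eq:height} gives
\[
2h(z)\le-\norm{z-o}^2\le-\dist(z,\cS\times\cT)^2+O(\eps).
\]
The reverse inequality follows from~\eqref{eq:height} and~\eqref{eq:tight}, applied to the point of $\cS\times\cT$ nearest to $z$. Every point of $Q_{L+15}$ is within $2\eps$ of such a point $z$. Both $h$ and the squared distances have Lipschitz constant $O(1)$ on $Q_{L+16}$, which proves~\eqref{eq:hgrid}.
\end{proof}

\begin{lemma}[Separation of grid lines]\label{lem:separation}
Suppose that $\cT$ has a gap of length $b\ge\delta^3$ that meets $[-L,L]$. Then no two elements of $\cS\cap J$ have a difference in $[C_0\eps,\,b^2/20]$. The same holds with $\cS$ and $\cT$ exchanged.
\end{lemma}

\begin{proof}
Suppose that $S$ and $S+r$ lie in $\cS\cap J$, where $C_0\eps\le r\le b^2/20$. Let $\bar t$ be the midpoint of the gap, and let $z=(S,\bar t)$. By~\eqref{eq:height} and~\eqref{eq:hgrid},
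\[
p(z)\le2h(z)=-b^2/4+O(\eps).
\]
By (T1), some point of $\cV$ is within $\eps$ of $z$. Applying~\eqref{eq:clearance} at that point, we obtain $B(z,b^2/9)\subset X$. Both $z$ and $z+r\one$ lie on grid lines, and $\sqrt2\,r+\eps\le b^2/9$. This contradicts Lemma~\ref{lem:shortcut}.
\end{proof}

\subsection{Proof of the Rigidity Lemma}

\begin{proof}[Proof of Lemma~\ref{lem:rigidity}]
If all gaps of $\cS$ and $\cT$ that meet $[-L,L]$ have length at most $\delta$, then $h=O(\delta^2)$ on $Q_L$ by~\eqref{eq:hgrid}, and we take $\Lambda_1=\Lambda_2=\delta\Z$. So, by symmetry, we may assume that $\cT$ has a gap longer than $\delta$ that meets $[-L,L]$.

\emph{Thinning the grid.} By Lemma~\ref{lem:separation}, the set $\cS\cap J$ splits into clusters of diameter less than $C_0\eps$, at mutual distances greater than $\delta^2/20$. The interval $[-L,L]$ meets more than one cluster, so it contains a gap of $\cS$ longer than $\delta^2/20$. By the same lemma, $\cT\cap J$ splits into clusters of diameter less than $C_0\eps$, at mutual distances greater than $\delta^4/8000\ge\delta^5$. Keep one element of each cluster, and list the kept elements in increasing order as $(S_i)$ and $(T_j)$. Then
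\[
a_i=S_{i+1}-S_i\in[\delta^5,3],\qquad b_j=T_{j+1}-T_j\in[\delta^5,3].
\]
Formula~\eqref{eq:hgrid} remains true on $Q_{L+5}$ for the thinned sets, since the distances there change by $O(\eps)$.

\emph{The disk of a cell.} Consider a cell $K=[S_i,S_{i+1}]\times[T_j,T_{j+1}]$ that meets $Q_L$. Let $z_K$ be its center, let $\pow_K$ be the power with respect to its circumdisk, and let $D_K$ be a disk of the covering that is active at $z_K$. The function $A=\pow_{D_K}-\pow_K$ is affine. At each corner of $K$, we have $A\ge p\ge-O(\eps)$ by~\eqref{eq:tight}. At the center, \eqref{eq:height} and~\eqref{eq:hgrid} give
\[
\pow_{D_K}(z_K)=p(z_K)\le2h(z_K)=\pow_K(z_K)+O(\eps),
\]
so $A(z_K)\le O(\eps)$. Since $A(z_K)$ is the mean of the values at two opposite corners, $A=O(\eps)$ at all four corners. Hence $\nabla A=O(\eps/\delta^5)=O(\delta^{65})$, and
\begin{equation}\label{eq:celldisk}
\pow_{D_K}=\pow_K+O(\delta^{65})\qquad\text{within distance $1$ of a corner of }K .
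\end{equation}
The center of $D_K$ is $z_K-\frac12\nabla A$. The centers of different cells are at least $\delta^5$ apart, so different cells have different disks.

\emph{Diagonal neighbors are nearly tangent.} Let $z=(S_i,T_j)\in Q_L$, and write $a=a_{i-1}$, $a'=a_i$, $b=b_{j-1}$ and $b'=b_j$. We claim that
\begin{equation}\label{eq:tangent}
\abs{ab'-a'b}<24\lambda .
\end{equation}
Exchanging $s$ and $t$ changes the sign of $ab'-a'b$, so it suffices to exclude $ab'-a'b\ge24\lambda$. For the cells to the southwest, northeast and northwest of $z$, and for $\xi=(\xi_1,\xi_2)$, we have
\begin{align*}
\pow_{\rm SW}(z+\xi)&=\norm\xi^2+a\xi_1+b\xi_2,\\
\pow_{\rm NE}(z+\xi)&=\norm\xi^2-a'\xi_1-b'\xi_2,\\
\pow_{\rm NW}(z+\xi)&=\norm\xi^2+a\xi_1-b'\xi_2 .
\end{align*}
Let $\xi$ lie on the segment from $(-\lambda,0)$ to $(0,\lambda)$. Then $\xi_1\le0\le\xi_2$, $\xi_2-\xi_1=\lambda$ and $\norm\xi\le\lambda$. The third power is at most $\lambda^2-\lambda\delta^5\le-\lambda^2$. The weighted mean of the first two, with weights proportional to $a'+b'$ and $a+b$, is
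\[
\norm\xi^2-\frac{\lambda\,(ab'-a'b)}{a+b+a'+b'}\le\lambda^2-\frac{24\lambda^2}{12}=-\lambda^2 .
\]
So one of the first two powers is also at most $-\lambda^2=-\delta^{60}$. This margin exceeds the error in~\eqref{eq:celldisk} together with the effect of a displacement by $\eps$. Hence the $\eps$-neighborhood of the segment from $z-(\lambda,0)$ to $z+(0,\lambda)$ lies in $D_{\rm NW}\cap(D_{\rm SW}\cup D_{\rm NE})\subset X$. This contradicts Lemma~\ref{lem:shortcut} and proves~\eqref{eq:tangent}.

\emph{Even spacing.} Fix $j$ with $\abs{T_j}\le L$, and let $\gamma=b_j/b_{j-1}-1$. Dividing~\eqref{eq:tangent} by $b_{j-1}$ gives
\[
a_i-a_{i-1}=\gamma\,a_{i-1}+O(\delta^{25})\qquad\text{whenever }\abs{S_i}\le L .
\]
There are $O(\delta^{-15})$ such indices. Summing, we find that any two of them satisfy
\[
a_{i'}-a_i=\gamma\,(S_{i'}-S_i)+O(\delta^{10}).
\]
Taking $S_{i'}-S_i\ge L$ shows that $\gamma=O(\delta^{10})$. Number the points so that $\abs{S_0}\le3$. There are $O(\delta^{-6})$ indices with $\abs{S_i}\le2/\delta$, and they satisfy $a_i=a_0+O(\delta^9)$. Hence they satisfy $S_i=S_0+ia_0+O(\delta^3)$. With $\Lambda_1=S_0+a_0\Z$, we conclude that $\dist(s,\cS)=\dist(s,\Lambda_1)+O(\delta^3)$ for $\abs s\le1/\delta$. The same argument gives $\Lambda_2$, and~\eqref{eq:hgrid} completes the proof.
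\end{proof}

\section{Bounding the Exchange Term}\label{sec:exchange}

We now use rigidity to estimate the exchange term on one large square. Let $\alpha=10^{-4}$.

\begin{proposition}[Exchange bound]\label{prop:exchange}
Let $w\ge1$ be a number. Let $\varphi$ be a smooth function supported in $Q(q,w)$ whose partial derivatives of order $j$ are at most $w^{-j}$ in absolute value, for $j=2,3$. Then
\[
\Bigl|\int\varphi\,\nu_1\nu_2\,d\mu\Bigr|=O(w^{-\alpha})\,\bigl(1+E(Q(q,2w))\bigr).
\]
\end{proposition}

By Lemma~\ref{lem:measure}(1), the left side is always at most $2$. The point of the proposition is the factor $w^{-\alpha}$.

\subsection{The Drift Lemma}

Two progressions with different steps move out of phase along a long interval. The next lemma measures this effect.

\begin{lemma}[Drift lemma]\label{lem:drift}
Let $\Lambda$ and $\Lambda'$ be progressions with steps $a$ and $a'$. Let $M\ge1$ be an integer, and let $I$ be an interval of length $12M$. Suppose that on $I$ the function
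\[
P=\dist(\cdot,\Lambda)^2-\dist(\cdot,\Lambda')^2
\]
is within $\theta$ of a function of total variation at most $V$, where $V+2\theta\le\max(a,a')^2/100$. Then
\[
\abs{a^2-a'^2}\le3\,(V+4M\theta)/M^2 .
\]
\end{lemma}

\begin{proof}
By symmetry, assume $a\ge a'$. The two squared distances have oscillations $a^2/4$ and $a'^2/4$ on $I$, and $P$ has oscillation at most $V+2\theta$. Hence $a^2-a'^2\le a^2/25$. In particular, $a-a'\le a'/5$.

Choose $2M$ consecutive points $z_1<\dots<z_{2M}$ of $\Lambda$ whose $(a/2)$-neighborhoods lie in $I$. Let $z_n+e_n$ be a point of $\Lambda'$ nearest to $z_n$, so that $\abs{e_n}\le a'/2$. Let $I_n$ be an interval of length $a'/2$ that has $z_n$ as an endpoint and contains $z_n+e_n$. At the point of $I_n$ at distance $r$ from $z_n$, the value of $P$ is $r^2-(r-\abs{e_n})^2$. So $P$ changes by $a'\abs{e_n}$ across $I_n$. The intervals $I_n$ have disjoint interiors, and therefore
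\[
a'\abs{e_n}\le V+2\theta\quad\text{for every }n,\qquad a'\sum_{n=1}^{2M}\abs{e_n}\le V+4M\theta .
\]
The first inequality gives $\abs{e_n}\le a'/10$. The numbers $e_n-e_{n+1}$ and $a-a'$ are congruent modulo $a'$, and both have absolute value at most $a'/5$, so they are equal. Hence $\abs{e_n}+\abs{e_{n+M}}\ge M(a-a')$ for $1\le n\le M$. The second inequality now gives $a'M^2(a-a')\le V+4M\theta$. Since $a+a'\le3a'$, the lemma follows.
\end{proof}

\subsection{Proof of the Exchange Bound}

\begin{proof}[Proof of Proposition~\ref{prop:exchange}]
Move the origin to $q$, and set
\[
\eta=w^{-\alpha},\qquad\delta=\eta^{13},\qquad M=\lceil\eta^{-2}\rceil,\qquad N=\lceil\eta^{-12}\rceil .
\]
Thus $w=\eta^{-10000}$. Because of the trivial bound $2$, we may assume that $\eta$ is sufficiently small and that $E(Q_{2w})\le1/\eta$. By Lemma~\ref{lem:measure}(1), it then suffices to show that $\int h\,\partial_s\partial_t\varphi=O(\eta)$.

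\emph{Quiet lines.} Call $s\in[-w,w]$ \emph{quiet} if
\begin{align}
E\bigl([s-\delta^{-11},s+\delta^{-11}]\times[-2w,2w]\bigr)&\le\delta^{400},\label{eq:quiet1}\\
E\bigl([s-6M,s+6M]\times[-2w,2w]\bigr)&\le M/(\eta^2w).\label{eq:quiet2}
\end{align}
Both strips lie in $Q_{2w}$. The integrals of the two left sides over $s$ are at most $2\delta^{-11}/\eta$ and $12M/\eta$. By Markov's inequality, the values of $s$ that are not quiet have measure at most $2\eta^{-5344}+12\eta w=O(\eta w)$. We define quiet values of $t$ by horizontal strips in the same way.

If $(s,t)\in Q_w$ has a quiet coordinate, then Lemma~\ref{lem:rigidity} applies at this point, by~\eqref{eq:quiet1}. At each such point, we fix one pair of progressions given by the lemma, and we denote their steps by $a(s,t)$ and $b(s,t)$.

\emph{The steps stay almost constant.} We claim that, for quiet $s$,
\begin{equation}\label{eq:steps}
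a(s,t)^2=a(s,t')^2+O(\eta)\qquad\text{for }-w\le t\le t'\le w .
\end{equation}
Divide $[t,t']$ into $N$ equal parts by points $t_0,\dots,t_N$. Let $\Lambda^n$ be the first progression at $(s,t_n)$, and let $a_n$ be its step. Let $I=[s-6M,s+6M]$, and note that $6M\le1/\delta$. On $I$, the function $\dist(\cdot,\Lambda^n)^2-\dist(\cdot,\Lambda^{n+1})^2$ is within $2\delta$ of the function $2h(\cdot,t_{n+1})-2h(\cdot,t_n)$ plus a constant. By Lemma~\ref{lem:measure}(3), the latter has total variation at most
\[
V_n=2\int_{I\times[t_n,t_{n+1}]}\abs{\nu_1\nu_2}\,d\mu .
\]
Each of these rectangles has $\mu$-measure $O(Mw/N)$, and their union has $\mu$-measure $O(Mw)$. So~\eqref{eq:cs} and~\eqref{eq:quiet2} give
\[
V_n=O\Bigl(\frac M{\eta\sqrt N}\Bigr)=O(\eta^3),\qquad\sum_nV_n=O\Bigl(\frac M\eta\Bigr).
\]
If $\max(a_n,a_{n+1})\ge\eta$, then Lemma~\ref{lem:drift} applies with $\theta=2\delta$. Otherwise, the quantity $\max(a_n^2,\eta^2)$ does not change from $n$ to $n+1$. In both cases, this quantity changes by at most $3(V_n+8M\delta)/M^2$. Its total change is therefore $O(1/(\eta M)+N\delta/M)=O(\eta)$, which proves~\eqref{eq:steps}. By symmetry, $b(s,t)^2=b(s',t)^2+O(\eta)$ for quiet $t$ and all $s,s'\in[-w,w]$.

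\emph{The local mean.} Let $\bar h(z)$ be the mean of $h$ over $Q(z,1/\delta)$. For a progression $\Lambda$ with step $a$, the mean of $\dist(\cdot,\Lambda)^2$ over a period is $a^2/12$. So, at every point of $Q_w$ with a quiet coordinate,
\[
\bar h=-\frac{a^2+b^2}{24}+O(\delta).
\]
Fix quiet values $s_*$ and $t_*$, and let
\[
H(s,t)=\bar h(s,t)-\bar h(s,t_*)-\bar h(s_*,t)+\bar h(s_*,t_*).
\]
By~\eqref{eq:steps} and its counterpart for $b$, we have $H=O(\eta)$ when $s$ and $t$ are both quiet. The rest of $Q_w$ has area $O(\eta w^2)$, and $\abs H\le1$ there. A function of one coordinate integrates to zero against $\partial_s\partial_t\varphi$, so
\[
\int\bar h\,\partial_s\partial_t\varphi=\int H\,\partial_s\partial_t\varphi=O(\eta).
\]
Finally, we move the averaging from $h$ to $\partial_s\partial_t\varphi$. Averaging changes the latter by $O(\delta^{-1}w^{-3})$ on a set of area $O(w^2)$. Hence $\int(h-\bar h)\,\partial_s\partial_t\varphi=O(1/(\delta w))=O(\eta)$.
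\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

It remains to insert the exchange bound into the accounting inequality. We cut the density $\rho$ into bumps whose size is the local width of the corridor. Each bump contributes a small constant and a small multiple of the nearby defect. The constants have a bounded sum, and the defect is paid for by the negative term in Proposition~\ref{prop:accounting}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use the functions $w$, $\rho$ and $\chi$ of Section~\ref{subsec:averaging} with $\beta=1/(2+\alpha/2)$. The constant $R$ is chosen at the end. Since $2-2\beta>1$ and $\beta(2+\alpha)>1$, we have
\begin{equation}\label{eq:converge}
\int_\R\zeta^{2-2\beta}\,dx=O(1),\qquad\int_\R w^{-2-\alpha}\,dx=O(1).
\end{equation}
Fix a smooth function $\psi\ge0$ that is supported in the unit disk and has integral $1$. For $q\in\R^2$, let
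\[
\varphi_q(z)=\frac{\rho(z)}{w(z)^2}\,\psi\Bigl(\frac{z-q}{w(z)}\Bigr).
\]
Then $\int\varphi_q(z)\,dq=\rho(z)$, so the exchange term is at most
\begin{equation}\label{eq:bumps}
\int\Bigl|\int\chi\,\varphi_q\,\nu_1\nu_2\,d\mu\Bigr|\,dq .
\end{equation}
By Lemma~\ref{lem:weights}, the function $\varphi_q$ is supported in $Q(q,2w(q))$, and its derivatives of order $j\le3$ are $O(\rho(q)\,w(q)^{-2-j})$. Let $\bar x=\min(x,d-x)$. Call $q$ \emph{inner} if $\bar x\ge1$ on $Q(q,4w(q))$.

\emph{Points that are not inner.} If $q$ is not inner and $\chi(z)\varphi_q(z)\ne0$, then $0\le\bar x(z)\le1+O(w(z))$. Since $w(z)\le(R+\bar x(z))^{1/2}$, it follows that $\bar x(z)=O_R(1)$. So these $q$ contribute to~\eqref{eq:bumps} at most the $\mu$-integral of $\rho$ over two strips of width $O_R(1)$. By Lemmas~\ref{lem:measure}(2) and~\ref{lem:weights}(2) and by~\eqref{eq:flow}, this is $O_R(1)$.

\emph{Inner points.} For inner $q$, we have $\chi=1$ on $Q(q,4w(q))$. Proposition~\ref{prop:exchange}, applied at scale $2w(q)$ to a multiple of $\varphi_q$, gives
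\[
\Bigl|\int\chi\,\varphi_q\,\nu_1\nu_2\,d\mu\Bigr|=O\bigl(\rho(q)\,w(q)^{-2-\alpha}\bigr)\Bigl(1+\int_{Q(q,4w(q))}\chi\kappa\,d\mu\Bigr).
\]
We integrate over $q$. The first summand contributes $O(1)$, by~\eqref{eq:flow} and~\eqref{eq:converge}. For the second, we exchange the order of integration. By Lemma~\ref{lem:weights}(2), the points $q$ with $z\in Q(q,4w(q))$ form a set of area $O(w(z)^2)$, and $\rho(q)\,w(q)^{-2-\alpha}=O(\rho(z)\,w(z)^{-2-\alpha})$ on this set. So the second summand contributes
\[
O\Bigl(\int\chi\rho\,w^{-\alpha}\kappa\,d\mu\Bigr)\le C_1\,(R/2)^{-\alpha\beta}\int\chi\rho\,\kappa\,d\mu,
\]
where $C_1$ is absolute.

Choose an absolute constant $R\ge200$ with $C_1(R/2)^{-\alpha\beta}\le\frac14$. Then the exchange term is at most $\frac14\int\chi\rho\,\kappa\,d\mu+O(1)$. By Proposition~\ref{prop:accounting} and~\eqref{eq:converge}, the number $W(v)=d_X(u,v)-\sqrt2\,d$ is bounded above by an absolute constant.
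\end{proof}

\paragraph{Sharpness.}
We recall the standard example. Cover the plane by the circumdisks of the squares of the grid $\sqrt2\,\Z^2$. The disks of two squares without a common side are disjoint or touch at a grid point. So $X$ is the union of the lenses around the sides, and different lenses meet only at grid points. The distance $d_X$ between grid points is therefore their distance in the grid. For $u=0$ and $v=\sqrt2\,(n,n)$, it equals $\sqrt2\,\norm{u-v}$.

\paragraph{Higher Dimensions.}
The definitions of $X$, of $d_X$ and of admissibility apply without change to coverings by balls.

\begin{corollary}[Coverings by balls]\label{cor:balls}
For every $n\ge2$, every admissible covering of $\R^n$ by balls, and all $u,v\in X$, we have $d_X(u,v)\le\sqrt2\,\norm{u-v}+C+16$, where $C$ is the constant of Theorem~\ref{thm:main}.
\end{corollary}

\begin{proof}
Intersect the balls with a plane through $u$ and $v$, and keep one copy of each section that is maximal under inclusion. By local finiteness, these sections cover the plane and none of them is a single point. They form an admissible covering whose doubly covered region lies in $X$. The point $u$ lies in a kept section of some ball. As in the proof of Lemma~\ref{lem:coarse}, the boundary sphere of this ball lies in $X$, and $u$ is joined in $X$ to a point $u'$ on the boundary circle of the section by a path of length at most $2+\pi$. Choose $v'$ in the same way. Then $\norm{u'-v'}\le\norm{u-v}+4$, and Theorem~\ref{thm:main} applies to $u'$ and $v'$. Finally, $4\sqrt2+2(2+\pi)<16$.
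\end{proof}

\section{Concluding Remarks}

Theorem~\ref{thm:main} establishes~\eqref{eq:conjecture} for every admissible covering, with the optimal coefficient. We leave two questions open.

The first is the best additive constant. It is at least $\pi-2\sqrt2$. To see this, complete $B(0,1)$ to a covering by unit disks that all avoid $B(0,1-\eps)$, and take two antipodal points of the unit circle. Every path between them in $X$ has length at least $\pi(1-\eps)$. Our upper bound is far larger, because the exponent $\alpha$ is small. A constant of moderate size will probably need a different treatment of the exchange term.

The second is the best coefficient for coverings of $\R^n$ with $n\ge3$. Corollary~\ref{cor:balls} uses a single plane and ignores all detours that leave it, so its coefficient $\sqrt2$ may not be optimal there.

\end{document}
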